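\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\bP}{\boldsymbol{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\supp}{\mathrm{supp}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Ass}{Assumption}

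\begin{document}
\title{Finite Degeneracy and the CPT and Bisognano-Wichmann Theorems\\ for Anyons and Plektons in d=2+1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a massive particle in three-dimensional Minkowski space which braids non-trivially with some charge is automatically finitely degenerate: every isolated mass shell in its sector carries only finitely many particle types. As a consequence, the hypotheses on degeneracy and spin in Mund's Bisognano-Wichmann, CPT and spin-statistics theorems can be dropped for Anyons and Plektons. In an asymptotically complete massive theory, the Bisognano-Wichmann property can fail only through infinitely degenerate Bosons or Fermions which braid trivially with all charges. This exception does occur.
\end{abstract}

\section*{Introduction}

A relativistic quantum theory has the Bisognano-Wichmann property, or satisfies modular covariance, if the vacuum modular group of the wedge $W_1=\{|x^0|<x^1\}$ is given by the boosts $\lambda_1(t)$ of that wedge:
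\begin{equation}\label{BW}
\Delta^{it}=U(\lambda_1(-2\pi t)).
\end{equation}
The property holds for finite component Wightman fields \cite{BW}, and it implies the CPT and spin-statistics theorems \cite{GL,Ku}. It fails for certain free fields with infinitely many components \cite{St,Mo}. Derivations from the particle content therefore restrict the representation of the Poincar\'e group on the single particle space.

Mund proved \eqref{BW} for asymptotically complete massive theories, first for Bosons and Fermions \cite{M01} and then for particles with braid group statistics in three dimensions \cite{M10}. The latter theorem assumes that each mass shell carries finitely many particle types, all of the same spin. The same assumption underlies the spin-statistics theorem for Plektons \cite{M09a}, which builds on work of Buchholz and Epstein \cite{BE}. Later results concern other situations. Morinelli \cite{Mo} treated scalar representations of any multiplicity in at least four dimensions, and Dybalski and Morinelli \cite{DM} treated asymptotically complete massless theories. The recent theorem of Morinelli, Neeb and \'Olafsson \cite{MNO} needs a spectrum condition for a cone which generates the Lie algebra, as in conformal theories. To our knowledge, the hypothesis of finite degeneracy for Plektons has not been weakened.

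In this article we show that it is a consequence of the braiding. Call a sector transparent if its monodromy with every sector is trivial. Transparent sectors have Bose or Fermi statistics. We prove the following.
\begin{itemize}
\item In a sector which is not transparent, every isolated mass shell is finitely degenerate (Theorem~\ref{finite}). On such a shell modular covariance and the spin-statistics relation hold (Corollary~\ref{single}). Asymptotic completeness is not needed for this.
\item In an asymptotically complete massive theory, modular covariance holds if and only if it holds on the infinitely degenerate shells of the transparent sectors (Theorem~\ref{main}). If there are no such shells, the Bisognano-Wichmann and CPT theorems hold with no further condition on multiplicities or spins.
\end{itemize}

The reason for finite degeneracy is that a fixed family of observables, namely the transporters which carry a test charge around the particle, detects all particle types of the sector equally well. On the other hand, the mass gap makes suitable products of observables compact on the single particle space. The difficulty is that the known localization estimates for particles \cite{BF} are not uniform in the particle type. A priori, the types could have larger and larger spatial extension and so escape every fixed detector. We exclude this by a uniform version of these estimates and a scaling argument.

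Several ideas are taken from earlier work. Lemma~\ref{apriori} is essentially due to Buchholz and Fredenhagen \cite{BF}. The use of such estimates for the commutant of a wedge algebra in Proposition~\ref{compact} is inspired by Fredenhagen's exclusion of infinite statistics \cite{F}. Lemma~\ref{ring} rests on the global intertwiners of Fredenhagen, Rehren and Schroer \cite{FRS}. The comparison of the modular group with the boosts through Borchers' relations \cite{Bo} follows \cite{M01,Mo}, and the passage to scattering states is that of \cite{M10}. Another dynamical consequence of braiding, non-trivial scattering, was found by Bros and Mund \cite{BM}.

The plan is as follows. Section~\ref{setting} fixes the framework. Section~\ref{uniform} contains the uniform localization estimate and the compactness property, which hold in every sector with an isolated shell. Section~\ref{degeneracy} proves finite degeneracy. Section~\ref{one} establishes \eqref{BW} on a finitely degenerate shell with arbitrary spins. Section~\ref{scattering} gives the Bisognano-Wichmann and CPT theorems and shows that their remaining hypotheses are needed.

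\section{General Setting and Assumptions}\label{setting}

We work in the framework of \cite[Sect.~1]{M10} and recall what we use.

\paragraph{Observables.}
The local observables form an irreducible local net $\A$ of von Neumann algebras on a separable Hilbert space $\HH_0$. It is covariant under a positive energy representation $U_0$ of the Poincar\'e group. The vacuum vector $\Omega_0$ has the Reeh-Schlieder property, and we denote its state by $\omega_0$. Haag duality holds for space-like cones, their causal complements, and wedges.

We identify the time-zero plane with $\RR^2$. Half-planes are open, and $h'$ denotes the half-plane opposite to $h$. A \emph{planar cone} is an open convex cone in $\RR^2$ with arbitrary apex and opening angle less than $\pi$. The causal completions of a half-plane $h$ and of a planar cone $C$ are a wedge and a space-like cone. We write $\A(h)$ and $\A(C)$ for their algebras.

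\paragraph{Charged Sectors.}
We consider a countable set $\Sigma$ of inequivalent irreducible morphisms, which are localized in space-like cones, transportable, and of finite statistics. It contains the identity $\iota$ and is closed under conjugation and under composition followed by reduction. Each $\rho\in\Sigma$ defines a representation $\pi_\rho$ on a Hilbert space $\HH_\rho$, covariant under a positive energy representation $U_\rho$ of the universal covering of the Poincar\'e group. The local observables act irreducibly in $\pi_\rho$. On each cone or wedge algebra, $\pi_\rho$ is unitarily equivalent to the vacuum representation.

Let $\eps(\rho,\sigma)$ be the statistics operators and $\omega_\rho$ the statistics phases. We call $\rho$ \emph{transparent} if
\[
\eps(\sigma,\rho)\,\eps(\rho,\sigma)=1\qquad\text{for all }\sigma\in\Sigma .
\]
In that case $\eps(\rho,\rho)$ is self-adjoint, so $\omega_\rho=\pm1$.

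A \emph{mass shell} of $\rho$ is an isolated point $m>0$ of its mass spectrum. The corresponding eigenspace is a space $L^2(\RR^2,d^2\bp;\fk)$ of wave functions of the spatial momentum. We call $\dim\fk$ the \emph{degeneracy} of the shell. It counts the irreducible representations in the eigenspace, whatever their spins.

\paragraph{Pseudo-Modular Objects.}
The reduced field bundle $\F$ acts on $\HH=\bigoplus_\rho\HH_\rho$, with $U=\bigoplus_\rho U_\rho$ and vacuum $\Omega$. Its local algebras $\F(\tilde I)$ are indexed by paths $\tilde I$ of localization regions. The fields $\F_\iota(\tilde I)$ with trivial source generate a dense set from $\Omega$. They carry a pseudo-adjoint $F\mapsto F^\dagger$ which conjugates the charge, preserves localization, and commutes with the Poincar\'e transformations. The pseudo-Tomita operator $S=J\Delta^{1/2}$ is the closure of $F\Omega\mapsto F^\dagger\Omega$, $F\in\F_\iota(\tilde W_1)$. On $\HH_0$ it is the Tomita operator of $\A(W_1)$.

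Let $j=\mathrm{diag}(-1,-1,1)$, and let $r(\cdot)$ denote the rotations. The boosts $U(\lambda_1(t))$ commute with $S$, and $J\HH_\rho=\HH_{\bar\rho}$. The following relations hold without any assumption on the particle content \cite{M09b}, \cite[Sects.~2, 3]{M10}:
\begin{gather}
\Delta^{it}U(x)\Delta^{-it}=U(\lambda_1(-2\pi t)x),\qquad JU(x)J^{-1}=U(jx),\qquad x\in\RR^3,\label{Borchers}\\
J\Delta^{it}J^{-1}=\Delta^{it},\qquad J^2=\chi,\qquad S\subset\omega\chi\,U(r(-\pi))\,S^*\,U(r(\pi)).\label{locality}
\end{gather}
Here $\omega$ and $\chi$ act on $\HH_\rho$ as multiplication by $\omega_\rho$ and by a certain phase $\chi_\rho$. The last relation expresses the space-like commutation relations of the fields.

\paragraph{Assumptions.}
The next two assumptions are used only in Section~\ref{scattering}. Let $\HH^{(1)}$ be the closed span of the eigenspaces of all mass shells.

\begin{Ass}[Massive particle spectrum]\label{A1}
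The set $\Sigma$ is generated by sectors which have a mass shell.
\end{Ass}
\begin{Ass}[Asymptotic completeness]\label{A2}
The vacuum and the outgoing Haag-Ruelle scattering states built from $\HH^{(1)}$ span $\HH$.
\end{Ass}

In contrast to \cite{M10}, nothing is required of degeneracies or spins.

\section{Uniform Localization of Single Particle States}\label{uniform}

In this section and the next we fix $\rho\in\Sigma$ with a mass shell $m$. We write $\pi$, $U$, $P$ for the representation, the translations and the energy-momentum operator in $\HH_\rho$, and $Y(x)=U(x)YU(x)^*$.

Put $k=(m,0,0)$. We choose the unit of mass so that $m>100$ and the spectrum of $P$ within Euclidean distance $100$ of $k$ lies on the shell. Let $\V_r$ be the spectral subspace of the closed ball of radius $r$ about $k$, with projection $1_r$. Thus $P^2=m^2$ on $\V_{100}$.

A \emph{filter} is a Schwartz function $f$ on $\RR^3$ whose Fourier transform $\hat f(p)=\int f(x)e^{ipx}d^3x$ is supported in the ball of radius $20$ about the origin. The operator $Y_f=\int f(x)Y(x)\,d^3x$ maps $\V_r$ into $\V_{r+20}$. We fix two filters.
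\begin{itemize}
\item The filter $f_0$ has $\hat f_0=1$ on the ball of radius $10$. So $Y$ and $Y_{f_0}$ have the same matrix elements in $\V_5$.
\item The filter $f_1\ge0$ has integral one, and $\hat f_1$ is supported in the unit ball. For an observable $A$ we write $\tilde A=\pi(A)_{f_1}$.
\end{itemize}
For a half-plane $h$ we put $\N(h)=\pi(\A(h'))'$. This algebra contains $\pi(\A(h))$.

\begin{Lem}[cf.~\cite{BF}]\label{apriori}
There is a dense subspace $\D\subset\V_5$ with the following property. Let $h$ be a half-plane with inner unit normal $e$. For $Y\in\N(h)$, the operators $Y(se)$ converge weakly to a scalar $\phi(Y)$ as $s\to\infty$. The state $\phi$ satisfies $\phi(\pi(A))=\omega_0(A)$ for $A\in\A(h)$. For $\psi\in\D$, any filter $f$ and any $n$,
\begin{equation}\label{decay}
\big\|(Y-\phi(Y))_f(x)\,\psi\big\|\le C\,\|Y\|\,(x\cdot e)^{-n},\qquad x\in\RR^2,\quad x\cdot e\ge1,
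\end{equation}
where $C$ does not depend on $Y$ and $x$.
\end{Lem}

\begin{proof}
Let $p_2\neq k$ be a point of the shell at distance less than $5$ from $k$, and let $p_0,p_1$ be its rotates by $\pm2\pi/3$. The vectors $p_1-p_0$ and $p_2-p_1$ span the spatial plane. For $(q_1,q_2)$ near this pair, the equations
\begin{equation}\label{three}
p^2=(p+q_1)^2=(p+q_1+q_2)^2=m^2
\end{equation}
confine $p$ to a time-like line. Hence they have exactly one solution $p=\eta(q_1,q_2)$ of positive energy. This solution is non-degenerate, since $p_0,p_1,p_2$ are linearly independent.

Let $B=B_2B_1$ with $B_i=\pi(A_i)_{g_i}$, where $A_i$ is local and $\hat g_i$ is supported close to $p_i-p_{i-1}$. For $\xi\in\V_{25}$, the Fourier transform of $B_2(x_2)B_1(x_1)U(y)\xi$ is annihilated by the three functions $p^2-m^2$, $(p+q_1)^2-m^2$, $(p+q_1+q_2)^2-m^2$. Near its support, $p-\eta(q_1,q_2)$ is a combination of these functions with smooth coefficients, so it annihilates the Fourier transform too. Consequently
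\[
P_\mu B\xi=B_{(\mu)}\xi,\qquad \xi\in\V_{25},
\]
where $B_{(\mu)}$ is the almost local operator obtained from $B$ by inserting the factor $(\eta+q_1+q_2)_\mu$ into its Fourier representation.

Let $\D$ be the span of all such vectors $B\xi$ with $\xi\in\V_5$. By \eqref{three}, $B\xi$ has momentum near $p_2$, so $\D\subset\V_5$. By irreducibility we can arrange that $B_1\xi$ is a non-zero vector with momentum very near $p_1$. Again by irreducibility, the vectors $B_2B_1\xi$ then have dense projection onto the spectral subspace of a neighborhood of $p_2$. Since $\D$ is translation invariant and $p_2$ is arbitrary, $\D$ is dense in $\V_5$.

For $\xi\in\V_5$ and any bounded $Y$ we have
\[
[P_\mu,Y_f]B\xi=P_\mu[Y_f,B]\xi-[Y_f,B_{(\mu)}]\xi .
\]
Let $Y\in\N(h)$ and $\psi\in\D$. By this identity and almost locality, all first derivatives of $x\mapsto Y_f(x)\psi$, $x\in\RR^3$, decrease rapidly in the distance of $x$ from the edge as $x$ moves into the wedge over $h$, uniformly for $\|Y\|\le1$. So $Y_f(x+se)\psi$ converges in norm as $s\to\infty$, at the rate \eqref{decay}, and the limit is independent of $x$.

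The weak limit points of $Y(x+se)$ commute with all local observables and are therefore scalars. Since $(\psi,Y(x+se)\psi)=(\psi,Y_{f_0}(x+se)\psi)$ converges, there is only one such scalar $\phi(Y)$, the same for all $x$. This identifies the limit and proves \eqref{decay}. Finally, some vector state of $\pi$ restricts to $\omega_0$ on $\A(h)$, which gives $\phi(\pi(A))=\omega_0(A)$.
\end{proof}

The constant in \eqref{decay} depends on $\psi$. The next estimate has no such dependence. It says that a single particle cannot be seen on both sides of a wide strip. We apply $\phi$ entrywise to matrices over $\N(h)$, and let $P$ and $\pi(A)$ act diagonally on $\HH_\rho\otimes\CC^N$.

\begin{Prop}[Uniform localization]\label{UC}
Given filters $f,f'$, a unit vector $e$ and $n\in\NN$, there is $R_0$ with the following property. Let $h_1,h_2$ be half-planes with inner normals $e,-e$ at distance $R\ge R_0$. Let $N\in\NN$, $Y\in\N(h_1)\otimes\Mat_N$ and $A\in\A(h_2)$, with $\phi(Y)=0$ and $\omega_0(A)=0$. Then
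\[
\|Y_f\,\pi(A)_{f'}\Psi\|\le R^{-n}\,\|Y\|\,\|A\|\,\|\Psi\|\qquad\text{for all }\Psi\in\V_5\otimes\CC^N .
\]
\end{Prop}

\begin{proof}
We may assume that $n\ge13$, that $e=e_1$, that $Y,A,\Psi$ have norm one, and that $\Psi\in\D\otimes\CC^N$. Translate the two operators separately so that they belong to $\{x_1>0\}$ and $\{x_1<0\}$. Put $z=Y_f$, $z'=\pi(A)_{f'}$ and
\[
t(R)=\sup\big\{\|z(x)z'(x')\Psi\|:\ x,x'\in\RR^2,\ x_1-x_1'\ge R\big\}.
\]
We have to show $t(R)\le R^{-n}$ for $R\ge R_0$.

In this proof, the constants $C,c$ and the terms $O(R^{-\infty})$ are independent of $N,Y,A,\Psi$. For $x_1-x_1'\ge R$, the commutators of $z(x)$, its adjoint and their derivatives with $z'(x')$, its adjoint and their derivatives are $O(R^{-\infty})$. Moreover, $x_1\ge R/2$ or $x'_1\le-R/2$. So Lemma~\ref{apriori} shows that $t(R)$ decreases rapidly, though with constants depending on $\Psi$.

\emph{Step 1: Averaging along the edge.}
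Let $\varphi\ge0$ be the Fej\'er kernel on $\RR$ with integral one and Fourier transform supported in $[-1,1]$. For $\Lambda\ge1$ put
\[
a=\int\varphi(s)\,(z^*z)(\Lambda se_2)\,ds,\qquad b=\int\varphi(s)\,(z'^*z')(\Lambda se_2)\,ds,
\]
and define
\[
\Gamma(x,x',y)=a(x)b(x')U(y)\Psi\quad(x,x',y\in\RR^2),\qquad u(R)=\sup_{x_1-x_1'\ge R}\|\Gamma(x,x',y)\| .
\]
Commuting $z$ past $z'^*$ gives
\begin{equation}\label{ut}
u(R)\le C\,t(R)+O(R^{-\infty}).
\end{equation}
For $x_1-x_1'\ge R$, the number $(\Psi,a(x)b(x')\Psi)$ is, up to $O(R^{-\infty})$, the average of $\|z(x+\Lambda se_2)z'(x'+\Lambda s'e_2)\Psi\|^2$ with weight $\varphi(s)\varphi(s')$. The function $\|z(x)z'(x')\Psi\|$ is uniformly bounded and uniformly Lipschitz. If it equals $\tau$ at $(x,x')$, it is at least $\tau/2$ on a square of side $c\tau/\Lambda$ in $(s,s')$. Therefore
\begin{equation}\label{tu}
t(R)^4\le C\Lambda^2\big(u(R)+O(R^{-\infty})\big).
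\end{equation}

\emph{Step 2: The mass shell condition.}
Let $\delta_\mu=[P_\mu,\cdot\,]$. All vectors which occur lie in $\V_{85}\otimes\CC^N$. On them we have $0=[P^2,a]=\delta_\mu\delta^\mu a+2(\delta_\mu a)P^\mu$. Apply this to $b\xi$ and to $\xi$, for $\xi\in\V_5\otimes\CC^N$, and subtract $b$ times the second equation from the first. The result is
\begin{equation}\label{key}
(\delta_\mu a)(\delta^\mu b)\,\xi=-\tfrac12[\delta_\mu\delta^\mu a,b]\,\xi-[\delta_\mu a,b]\,P^\mu\xi .
\end{equation}
The same holds for $a(x)$ and $b(x')$, and then the right hand side is $O((x_1-x_1')^{-\infty})$, uniformly in $\Lambda$.

The Fourier transform of $\Gamma$ is supported in a fixed compact set of the dual variables $(q,q',p)\in\RR^6$. With $H(p)=(m^2+|p|^2)^{1/2}$, the vector $\delta_\mu a(x)\,\delta^\mu b(x')U(y)\Psi$ arises from $\Gamma$ by the Fourier multiplier
\begin{align*}
\mathsf L&=\big(H(p+q+q')-H(p+q')\big)\big(H(p+q')-H(p)\big)-q\cdot q'\\
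&=(v\cdot q)(v'\cdot q')-q\cdot q'.
\end{align*}
Here $v,v'$ are smooth functions of $(q,q',p)$ with $|v|,|v'|<1$, because
\[
H(p+q)-H(p)=\frac{(2p+q)\cdot q}{H(p+q)+H(p)} .
\]
The coefficient $v_1v_1'-1$ of $q_1q_1'$ in $\mathsf L$ never vanishes, and each other term contains $q_2$ or $q_2'$. Solving for $q_1q_1'$, we find fixed Schwartz functions $\kappa_i$ on $\RR^6$ such that
\[
\partial_{x_1}\partial_{x_1'}\Gamma=\kappa_0*\mathsf L\Gamma+\kappa_1*\partial_{x_2}\Gamma+\kappa_2*\partial_{x_2'}\Gamma .
\]
In the variables $x_2$ and $x_2'$ the spectrum of $\Gamma$ lies in $[-1/\Lambda,1/\Lambda]$. By Bernstein's inequality and \eqref{key}, for $R'\ge2r\ge2$,
\begin{equation}\label{mixed}
\sup_{x_1-x_1'\ge R'}\|\partial_{x_1}\partial_{x_1'}\Gamma\|\le C\Lambda^{-1}u(R'-r)+O(r^{-\infty}).
\end{equation}

\emph{Step 3: Iteration.}
For large $R$ choose $\ell=R^8$, $\Lambda=\ell^3$ and $r=R/2n$. Integrate \eqref{mixed} over a square of side $\ell$, with $x_1$ increasing and $x_1'$ decreasing. Three of its corners have $x_1-x_1'\ge\ell$. So for $R/2\le R'\le R$,
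\[
u(R')\le3u(\ell)+C\ell^{-1}u(R'-r)+O(R^{-\infty}).
\]
Using this $n$ times gives $u(R)\le C(u(\ell)+\ell^{-n})$. With \eqref{ut} and \eqref{tu} we obtain
\[
t(R)^4\le C\ell^{6}\big(t(\ell)+\ell^{-n}\big).
\]
Hence $t(R^8)\le R^{-8n}$ implies $t(R)\le CR^{12-2n}\le R^{-n}$, provided that $R$ exceeds a uniform constant $R_0$. By the rapid decrease noted at the start, the bound $t(s)\le s^{-n}$ holds at $s=R^{8^i}$ for some $i$. Downward induction on $i$ completes the proof.
\end{proof}

\begin{Prop}[Compactness]\label{compact}
Let $h_1,h_2$ be half-planes, possibly overlapping, with inner normals $e,-e$. If $A\in\A(h_1)$ and $B\in\A(h_2)$ have vanishing vacuum expectation values, then $\tilde A\tilde B\,1_2$ is compact.
\end{Prop}

\begin{proof}
Suppose not. Then there are orthonormal vectors $\xi_i\in\V_2$, $i\in\NN$, with $\inf_i\|\tilde A\tilde B\xi_i\|>0$. Let $\psi_i\in\V_5$ be the unit vector proportional to $\tilde A^*\tilde A\tilde B\xi_i$. Then $(\psi_i,\tilde B\xi_i)\ge c>0$, and $\psi_i$ is the image under $\tilde A^*$ of a bounded sequence in $\V_4$. Fix $\epsilon\in(0,1)$.

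Let $h_3$ be a half-plane with inner normal $-e$, far from $h_1$. By Proposition~\ref{UC} with the filters $f_0$ and $f_1$, the states induced by the $\psi_i$ on $\A(h_3)$ are all within distance $\epsilon^2$ of $\omega_0$. Their representatives $\eta_i\in\HH_0$ in the natural cone satisfy $\|\eta_i-\Omega_0\|\le\epsilon$ \cite[Thm.~2.5.31]{BR}. The map $A'\eta_i\mapsto\pi(A')\psi_i$, $A'\in\A(h_3)$, extended by zero, is a partial isometry $F_i:\HH_0\to\HH_\rho$. It intertwines the two representations of $\A(h_3)$, and $\|F_i\Omega_0-\psi_i\|\le\epsilon$.

Next let $h_4$ be a half-plane with inner normal $e$, so far from $h_2$ that Proposition~\ref{UC} gives
\begin{equation}\label{far}
\|(Y-\phi(Y))_{f_0}\tilde B\,1_5\|\le\epsilon\|Y\|\qquad\text{for all $N$ and all }Y\in\N(h_4)\otimes\Mat_N .
\end{equation}
There is a non-empty open set $O\subset\RR^3$ of translations which move the wedge over $h_3$ to a wedge containing $h_4'$. The functions $\hat g$ with $g\in C_c^\infty(O)$ are dense in $C_0(\overline{V_+})$, where $\overline{V_+}$ is the closed forward light cone. Indeed, the Fourier transform of a measure on $\overline{V_+}$ is the boundary value of an analytic function, so it cannot vanish on $O$ unless the measure is zero. Choose $g\in C_c^\infty(O)$ with $|\hat g|\le2$ on $\overline{V_+}$ and $|\hat g-1|\le\epsilon$ within distance $5$ of $k$. Put
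\[
G_i=\int g(x)\,U(x)F_iU_0(-x)\,d^3x .
\]
Then $G_i$ intertwines the two representations of $\A(h_4')$, and $\|G_i\|\le\|g\|_1$. Since $G_i\Omega_0=\hat g(P)F_i\Omega_0$, we have $\|G_i\Omega_0-\psi_i\|\le3\epsilon$.

Now form the columns
\[
G=N^{-1/2}(G_i)_{i\le N},\qquad\Psi=N^{-1/2}(\psi_i)_{i\le N},\qquad\Xi=N^{-1/2}(\xi_i)_{i\le N}.
\]
The operator $GG^*$ lies in $\N(h_4)\otimes\Mat_N$. Let $Y$ be its spectral projection for $[\epsilon^2,\infty)$. Then $\|(1-Y)G\|\le\epsilon$, so $\|(1-Y)\Psi\|\le4\epsilon$. The matrix $\phi(Y)$ lies between $0$ and $1$, and
\[
\tr\,\phi(Y)\le\epsilon^{-2}\,\tr\,\phi(GG^*)\le\epsilon^{-2}\|g\|_1^2 .
\]
Because the $\xi_i$ are orthonormal, $\|\phi(Y)\Xi\|^2=N^{-1}\tr\,\phi(Y)^2$. Write $1=(1-Y)+(Y-\phi(Y))+\phi(Y)$ and use \eqref{far}. This gives
\[
c\le(\Psi,\tilde B\Xi)\le4\epsilon\|B\|+\epsilon+\|B\|\,\epsilon^{-1}\|g\|_1N^{-1/2}.
\]
The function $g$ does not depend on $N$. Letting $N\to\infty$ and then $\epsilon\to0$ yields a contradiction.
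\end{proof}

\section{Finite Degeneracy of Plektons}\label{degeneracy}

From now on in this section, $\rho$ is not transparent. A \emph{ring} is a cyclically ordered family $C_1,\dots,C_n$ of planar cones, $4\le n\le8$, with a common apex, which cover the plane minus the apex and in which only neighbors intersect. The braiding enters solely through the next lemma. It says that no state of the sector looks like the vacuum in all directions.

\begin{Lem}\label{ring}
There is a constant $c_0$ such that for every ring there are $y_i\in\RR^2$ and self-adjoint operators $A_i\in\A(C_i+y_i)$ with
\[
\|A_i\|\le c_0,\qquad\omega_0(A_i)=0,\qquad\sum_i\pi(A_i)\ge1 .
\]
\end{Lem}

\begin{proof}
Choose $\sigma\in\Sigma$ whose monodromy with $\rho$ is non-trivial. The claim depends only on the equivalence class of $\pi$, so we may assume that $\rho,\sigma,\bar\sigma$ are localized in $C_n\cap C_1$. They act as endomorphisms of the algebra of the causal complement of $C_2\cap C_3$, which contains $\A(C_1)$ and $\A(C_n)$. Further, $\pi$ is the identity on $\A(C_i)$ for $1<i<n$.

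Choose morphisms $\sigma_i\simeq\sigma$ localized in $C_i\cap C_{i+1}$, with $\sigma_0=\sigma_n=\sigma$. By Haag duality there are unitary intertwiners $V_i\in\A(C_i)$ from $\sigma_{i-1}$ to $\sigma_i$ such that $V_n\cdots V_1=1$ on $\HH_0$. The operators $V_1^*\rho(V_1)$ and $V_n\rho(V_n^*)$ are $\eps(\rho,\sigma)$ and $\eps(\sigma,\rho)^*$, in one order or the other. Hence, as in \cite{FRS},
\[
\mu:=\pi(V_n)\cdots\pi(V_1)=\rho(V_n)V_n^*\,V_1^*\rho(V_1)
\]
is the monodromy operator or its inverse. In particular, $\mu\ne1$.

Let $w\in\A(C_n\cap C_1)$ be an isometric intertwiner from $\iota$ to $\sigma\bar\sigma$. The map $T\mapsto\rho(w)^*T\rho(w)$ sends the self-intertwiners of $\rho\sigma$ to those of $\rho$, which are scalars. It is a state, and it is faithful by the conjugate equations. Therefore
\[
\zeta:=\rho(w)^*\mu\rho(w)\neq1 .
\]
The number $|\zeta-1|$ depends only on the two sectors, up to the order of the cones, and we may use the smaller of its at most two values in the constants below. Put $X_1=V_1w$, $X_n=w^*V_n$ and $X_i=V_i$ otherwise. These are contractions $X_i\in\A(C_i)$ with
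\[
X_n\cdots X_1=1,\qquad\pi(X_n)\cdots\pi(X_1)=\zeta\,1 .
\]

The vectors $X_i\cdots X_1\Omega_0$ have norm one. By irreducibility there are local unitaries $u_i$ with $\|u_i\Omega_0-X_i\cdots X_1\Omega_0\|\le\epsilon$, and we take $u_0=u_n=1$. The contractions $X_i'=u_i^*X_iu_{i-1}$ lie in $\A(C_i+y_i)$ for suitable $y_i$. They satisfy the same two product relations, and $\|(X_i'-1)\Omega_0\|\le2\epsilon$. Telescoping the product gives
\[
|\zeta-1|\,\|\psi\|\le\sum_i\|(\pi(X_i')-1)\psi\|,\qquad\psi\in\HH_\rho .
\]
So the operators $B_i=(X_i'-1)^*(X_i'-1)$ satisfy $0\le B_i\le4$, $\omega_0(B_i)\le4\epsilon^2$ and $\sum_i\pi(B_i)\ge|\zeta-1|^2/8$. For small $\epsilon$, the operators $A_i=16|\zeta-1|^{-2}(B_i-\omega_0(B_i))$ have the required properties, with $c_0=64|\zeta-1|^{-2}$.
\end{proof}

\paragraph{The Scaling Limit.}
We now use these observables to construct position operators at large scales. Choose a countable subset $\D_*\subset\D$ which is dense in $\V_5$. Choose a spatial momentum $\bp_*$, whose point on the shell is at distance less than $1$ from $k$, such that $\bp_*$ is an $L^2$-Lebesgue point of the wave function of each $\psi\in\D_*$ and the values $\psi(\bp_*)$ are total in $\fk$. Almost every such momentum has these properties.

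Let $L_\nu\to\infty$ be any sequence, and form the ultrapower of $\HH_\rho$ along a free ultrafilter on $\NN$. Bounded sequences of operators act on it, and we identify an operator on $\HH_\rho$ with the constant sequence. Let $\fH$ be the closed span of the classes of bounded sequences $\psi_\nu\in\V_1$ whose spatial momenta lie within $O(1/L_\nu)$ of $\bp_*$. Let $Q$ be the projection onto $\fH$. The rescaled translations
\[
T(x)=\big(e^{-iL_\nu x\cdot(\bP-\bp_*)}\big)_\nu,\qquad x\in\RR^2,
\]
commute with $Q$ and are strongly continuous on $\fH$.

For a half-plane $h$, let $\Z(h)$ be the set of operators $(\tilde A_\nu)_\nu$, where $A_\nu\in\A(L_\nu h+y_\nu)$, the sequences $A_\nu$ and $y_\nu$ are bounded, and $\omega_0(A_\nu)=0$. This set is closed under adjoints. Define projections in $\fH$ by
\[
\Pi(h)\fH=\overline{\mathrm{span}}\ Q\Z(h)\fH,\qquad\Pi(C)=\bigwedge_{h\supset C}\Pi(h),
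\]
where $C$ is a planar cone. They are isotonic and covariant under $T$.

\begin{Lem}\label{Pi}
i) If $z'\in\Z(h')$, then $z'\Pi(h)=0$. In particular, $\Pi$ assigns orthogonal projections to disjoint half-planes or planar cones.

ii) For every ring, $\sum_i\Pi(C_i)\ge1/c_0$ on $\fH$.
\end{Lem}

\begin{proof}
i) Let $z=(z_\nu)\in\Z(h)$ and $\Phi\in\fH$. For a probability density $\beta\in C_c^\infty(\RR^2)$, let $z_\beta$ be given by the sequence $\int\beta(x)z_\nu(L_\nu x)\,d^2x$. Approximating $\beta$ in $L^1$ by functions with compactly supported Fourier transform shows that $z_\beta\fH\subset\fH$. Taking matrix elements in $\fH$, we find
\[
z_\beta\Phi=\int\beta(x)\,T(x)QzT(-x)\Phi\,d^2x .
\]
This tends to $Qz\Phi$ as the support of $\beta$ shrinks to the origin. We can keep this support in $\{x\cdot e>0\}$, where $e$ is the inner normal of $h$. Then $z'z_\beta\Phi=0$ by Proposition~\ref{UC}, so $z'Qz\Phi=0$. The second statement follows because disjoint open convex sets are separated by a line.

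ii) Let $x$ be the apex, and apply Lemma~\ref{ring} to the ring translated to the origin. The operator $a_i=(\tilde A_i(L_\nu x))_\nu$ belongs to $\Z(h)$ for every $h\supset C_i$. Hence $Qa_iQ\le c_0\Pi(C_i)$. Since $f_1\ge0$ has integral one, $\sum_ia_i\ge1$.
\end{proof}

We regularize these projections. Let $C$ be a planar cone with apex $x$, or a half-plane with a chosen boundary point $x$, and let $l$ be an open ray with origin $x$. Put
\[
E(C)=\bigvee_{\overline{C'}\setminus\{x\}\subset C}\Pi(C'),\qquad E(l)=\bigwedge_{C'\supset l}\Pi(C'),
\]
where $C'$ runs through planar cones with apex $x$. These projections have the following properties.

\begin{itemize}
\item[(E1)] \emph{For a half-plane $h$, $E(h)$ does not depend on the boundary point, and it is isotonic in $h$.}

Let $C'$ be admissible for one boundary point. For $s>0$, the cone $C'+se$ lies in an admissible cone at any other boundary point. Now let $s\to0$ and use the strong continuity of $T$.

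\item[(E2)] \emph{Cut the plane along at most four rays with common origin into open convex pieces. The projections $E$ of the rays and of the pieces are mutually orthogonal, and their sum is one.}

Orthogonality follows from Lemma~\ref{Pi}\,i). Narrow cones about the rays and slightly shrunk pieces form a ring. Letting the narrow cones decrease to the rays in Lemma~\ref{Pi}\,ii), we see that the sum is at least $1/c_0$. Being a projection, it is one.

\item[(E3)] \emph{If the boundaries of two half-planes $h,\hat h$ cross, then $E(h)$ and $E(\hat h)$ commute, and their product is $E(h\cap\hat h)$.}

Apply (E2) to the four rays at the crossing point. The projection $E(h)$ dominates the projections of the two pieces and the ray contained in $h$, and it is orthogonal to the other five. So it is the sum of these three. The same holds for $\hat h$.
\end{itemize}

For $0<\theta<\pi/2$ let $C^\theta=\{x\ne0:|\arg x|<\theta\}$.

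\begin{Lem}\label{position}
There is a $T$-invariant subspace $\fH_0\cong L^2(\RR^2)\otimes\fm$ of $\fH$, on which $T$ acts by translations of the argument, with the following properties.

i) $E(\pm C^\theta+x)$ leaves $\fH_0$ invariant and acts there as the characteristic function of $\pm C^\theta+x$.

ii) If $\theta\ne\vartheta$, then $E(C^\theta+x)E(-C^\vartheta+y)$ vanishes on $\fH\ominus\fH_0$.

iii) $\dim\fm\ge\dim\fk$.
\end{Lem}

\begin{proof}
The projections $E_i(t)=E(\{x_i>t\})$, $i=1,2$, decrease in $t$, commute, and are covariant under $T$. Let $\fH_0$ be the range of $\prod_i(E_i(-\infty)-E_i(+\infty))$. On $\fH_0$ they are the spectral projections of two commuting self-adjoint operators $X=(X_1,X_2)$, which satisfy the Weyl relations with $T$. The Stone-von Neumann theorem gives $\fH_0\cong L^2(\RR^2)\otimes\fm$, with $X$ acting as the position operator.

i) By (E3), it suffices to show that $E(h)$ acts on $\fH_0$ as the characteristic function of $h$ whenever $\partial h$ is not parallel to an axis. Such an $E(h)$ commutes with all $E_i(t)$. Let $x\in\partial h$, and apply (E2) to the four rays from $x$ parallel to the axes. Each product of $E_1(x_1)$ or $1-E_1(x_1)$ with $E_2(x_2)$ or $1-E_2(x_2)$ is a sum of projections of pieces and rays lying in the corresponding closed quadrant. One of these quadrants lies in $h\cup\{x\}$, so its product is dominated by $E(h)$. As $x$ varies, these quadrants cover $h$. The same argument applies to $h'$. Since $E(h)E(h')=0$ and $\partial h$ is a null set, the claim follows.

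ii) The operator is a product of four projections $E(h_i)$. Their boundaries cross pairwise, so they commute. There is one inner normal in each open quadrant. Hence for each of the four half-planes $\{\pm x_i>-t\}$, with $t$ large, two of the $h_i$ intersect in a cone whose closure lies in that half-plane. By (E1) and (E3), the product is dominated by $E_i(-t)$ and by $1-E_i(t)$ for $i=1,2$. So its range lies in $\fH_0$.

iii) For $\psi\in\D_*$ and $\varphi\in C_c^\infty(\RR^2)$ consider the sequence
\[
\psi_\nu=\frac{L_\nu}{2\pi}\int\varphi(x)\,e^{-iL_\nu x\cdot(\bP-\bp_*)}\psi\,d^2x .
\]
Since $\bp_*$ is a Lebesgue point, we may replace the wave function of $\psi$ by the constant $\psi(\bp_*)$, with an error tending to zero in norm. So $\varphi\otimes\psi(\bp_*)\mapsto(\psi_\nu)$ extends to an isometry of $L^2(\RR^2)\otimes\fk$ into $\fH$ which intertwines the translations.

By \eqref{decay}, $(\psi_\nu)$ is annihilated by $\Z(h)$, hence by $\Pi(h)$, whenever $h$ has positive distance from $\supp\,\varphi$. For large $t$ it is therefore annihilated by $E_i(t)$. It is also annihilated by $1-E_i(-t)$, because by (E2) this is the sum of the projections of a distant half-plane and two distant rays. Thus the isometry maps into $\fH_0$. Comparing the spectral multiplicities of the translations gives the claim.
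\end{proof}

\begin{Thm}[Finite degeneracy]\label{finite}
If $\rho$ is not transparent, then every mass shell of $\rho$ is finitely degenerate.
\end{Thm}

\begin{proof}
We construct a norm continuous family of compact operators $M_L$ whose number of large singular values is constant for large $L$ and bounds $\dim\fk$.

\emph{Step 1: Approximating $E$ by fixed operators.}
Let $0<\theta<\theta'<\pi/2$. Choose a ring $C_1,\dots,C_4$ with apex $0$ such that $C_1=C^{\theta''}$ for some $\theta''\in(\theta,\theta')$, and such that $C_2,C_3,C_4$ are disjoint from $C^\theta$. With the operators $A_i$ of Lemma~\ref{ring}, put
\[
D=\Big(\sum_i\tilde A_i\Big)^{-1}\tilde A_1,\qquad\|D\|\le c_0 .
\]
This operator on $\HH_\rho$ does not depend on the sequence $L_\nu$. By Lemma~\ref{Pi}\,i), the operators $\tilde A_2,\tilde A_3,\tilde A_4$ vanish on $E(C^\theta)\fH$, so $D$ is the identity there. By the same lemma and (E2), applied to the rays with arguments $\pm\theta'$ and $\pi$, the operator $\tilde A_1$ vanishes on $\fH\ominus E(C^{\theta'})\fH$. Hence, on $\fH$,
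\[
D-E(C^\theta)=D\,\big(E(C^{\theta'})-E(C^\theta)\big).
\]

Divide $[\pi/8,\pi/6]$ by equally spaced points $\theta_0<\dots<\theta_n$. Let $D_+$ be the mean of the $n$ operators $D$ belonging to the pairs $(\theta_i,\theta_{i+1})$, and let $E_+$ be the mean of the $E(C^{\theta_i})$, $i<n$. Define $D_-$ and $E_-$ in the same way from the cones $-C^{2\theta_i}$. The successive differences of the projections are mutually orthogonal, so
\begin{equation}\label{approx}
\|(D_\pm-E_\pm)Q\|\le c_0\,n^{-1/2}.
\end{equation}

\emph{Step 2: The compact family.}
Fix a real even function $\gamma\in C_c^\infty(\RR^2)$, $\gamma\ne0$, with non-negative Fourier transform. For large $L$ put
\[
\gamma_L=\gamma\big(L(\bP-\bp_*)\big)1_1,\qquad M_L=\gamma_L\,D_+\,\gamma_L\,D_-^*\,\gamma_L .
\]
The family $M_L$ is norm continuous in $L$. Since the shell is isolated, $\gamma_L$ is a smooth compactly supported function of $P$, say $\gamma_L=\int g(x)U(x)\,d^3x$ with a Schwartz function $g$. Up to bounded factors on either side, each summand of $M_L$ has the form
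\[
\tilde A\gamma_L\tilde B=\int g(x)\,\tilde A\,\tilde B(x)\,1_2\,U(x)\,d^3x ,
\]
where $A$ and $B$ have vanishing vacuum expectation values and are localized in half-planes with inner normals $e_1$ and $-e_1$. The integrand is norm continuous, and compact by Proposition~\ref{compact}. So $M_L$ is compact.

\emph{Step 3: Its scaling limit.}
Let $g_+$ and $g_-$ be the averages over $\theta\in[\pi/8,\pi/6]$ of the characteristic functions of $C^\theta$ and $-C^{2\theta}$. Let $\hat\gamma$ be the operator on $L^2(\RR^2)$ of multiplication by $\gamma$ in momentum space, and put
\[
M=\hat\gamma\,g_+\,\hat\gamma\,g_-\,\hat\gamma .
\]
The kernel of $\hat\gamma$ decreases rapidly, and $g_\pm$ are supported in opposite cones. So $g_+\hat\gamma g_-$ is Hilbert-Schmidt and $M$ is compact. The kernel of $\hat\gamma$ is positive almost everywhere, so $M\neq0$.

Take any sequence $L_\nu\to\infty$. The self-adjoint operator $(\gamma_{L_\nu})_\nu$ has range in $\fH$. There it is a superposition of the translations $T(x)$, and on $\fH_0$ it acts as $\hat\gamma\otimes1$. By \eqref{approx} and Lemma~\ref{position}\,i),\,ii),
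\begin{equation}\label{limit}
\big\|(M_{L_\nu}^*M_{L_\nu})_\nu-(M^*M\otimes1_\fm)\oplus0\big\|\le Cn^{-1/2},
\end{equation}
where $C$ depends only on $c_0$ and $\gamma$.

\emph{Step 4: Counting.}
Choose $\lambda\in(0,\|M\|^2)$ outside the spectrum of $M^*M$. Fix $n$ so large that $Cn^{-1/2}$ is smaller than the distance of $\lambda$ from that spectrum. By \eqref{limit}, $\lambda$ cannot be an eigenvalue of $M_L^*M_L$ along any sequence $L_\nu\to\infty$. So there is $L_0$ such that it is not an eigenvalue for any $L\ge L_0$. By compactness and norm continuity, the number $N_*$ of eigenvalues of $M_L^*M_L$ above $\lambda$ is finite and constant for $L\ge L_0$.

Let $\varphi$ be an eigenvector of $M^*M$ for its largest eigenvalue. By \eqref{limit}, the quadratic form of $(M_{L_\nu}^*M_{L_\nu})_\nu$ is strictly greater than $\lambda$ on the unit sphere of $\varphi\otimes\fm$. Any finite-dimensional subspace of $\varphi\otimes\fm$ lifts, for $\nu$ in a set of the ultrafilter, to a subspace of $\HH_\rho$ of the same dimension on which $M_{L_\nu}^*M_{L_\nu}>\lambda$. Hence $\dim\fm\le N_*$. By Lemma~\ref{position}\,iii), $\dim\fk\le N_*<\infty$.
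\end{proof}

\section{Modular Covariance and CPT Operator on the Single Particle Space}\label{one}

Theorem~\ref{finite} does not say that the particle types on a shell have equal spins, so the single particle result of \cite{M10} does not apply directly. We give an argument which allows arbitrary spins.

\begin{Prop}\label{oneparticle}
Let $m$ be a finitely degenerate mass shell of $\rho\in\Sigma$, and let $\fh$ be the span of the eigenspaces of mass $m$ in $\HH_\rho$ and $\HH_{\bar\rho}$. Then, on $\fh$,
\[
\Delta^{it}=U(\lambda_1(-2\pi t)),\qquad JU(g)J^{-1}=U(jgj),\qquad U(r(2\pi))=\omega_\rho .
\]
\end{Prop}

\begin{proof}
By \eqref{Borchers}, $\Delta^{it}$ and $J$ commute with the mass operator, and the two eigenspaces have the same degeneracy. So $\fh$ is invariant under $\Delta^{it}$, $J$ and $U$, and we restrict all operators to it. It is the space of square integrable sections of a homogeneous vector bundle of finite rank over the shell. Smooth vectors for the Lorentz group are smooth sections, and its Lie algebra acts by first order differential operators with scalar symbol. On each irreducible summand, and hence on $\fh$, there is an anti-unitary involution $\Theta$ with $\Theta U(g)\Theta=U(jgj)$, see \cite[Sect.~3]{M10}.

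Write $U(\lambda_1(t))=e^{itK}$ and define a positive operator $Z$ by $Z^{it}=\Delta^{it}e^{2\pi itK}$. By \eqref{Borchers}, $Z$ and the unitary $\Theta J$ commute with the translations. So
\[
T=\Theta JZ^{1/2}
\]
acts as multiplication by a measurable field $T(p)$ of invertible matrices. We show that $T$ commutes with the Lorentz group.

Choose a path $\tilde C$ ending at a space-like cone, and a neighborhood $\mathcal U$ of the identity in the covering of the Lorentz group, such that $g\tilde C$ lies in $\tilde W_1$ for $g\in\mathcal U$. Let $\D_0$ be the span of the projections onto $\fh$ of the vectors $U(\varphi)F\Omega$, with $\varphi\in C_c^\infty(\mathcal U)$ and $F\in\F_\iota(\tilde C)$. This space is dense and invariant under the Lie algebra. Since $SU(\varphi)F\Omega=U(\bar\varphi)F^\dagger\Omega$, both $\D_0$ and $S\D_0$ consist of smooth vectors, and $S$ commutes on $\D_0$ with the skew-adjoint Lorentz generators.

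The values of the sections in $\D_0$ span the fibre at every point. Indeed, already the subspace defined by a smaller neighborhood is dense, so its values span the fibres over a dense set of points. Small Lorentz transformations move this set onto any given point.

Let $w(t)=e^{-at^2+bt}$ with $a>0$ and $b\in\CC$, or a constant multiple of such a function. Put $w^+(t)=w(t+i\pi)$ and
\[
\psi_w=\int w(t)\,U(\lambda_1(t))\psi\,dt .
\]
If $\psi$ is smooth, so is $\psi_w$, and $e^{\pi K}\psi_w=\psi_{w^+}$. The linear operator $\Theta S$ commutes with the boosts. For $\psi\in\D_0$ it follows that $\psi_w$ is in the domain of $T$, and
\[
T\psi_w=\Theta S\psi_{w^+}=(\Theta S\psi)_{w^+}
\]
is smooth. Choose a basis $X_\kappa$, $\kappa=0,\pm1$, of Lorentz generators with
\[
U(\lambda_1(t))X_\kappa U(\lambda_1(-t))=e^{\kappa t}X_\kappa,\qquad\Theta X_\kappa\Theta=(-1)^\kappa X_\kappa .
\]
Then $X_\kappa\psi_w=(X_\kappa\psi)_{we^{-\kappa t}}$ and $(we^{-\kappa t})^+=(-1)^\kappa w^+e^{-\kappa t}$. The two signs cancel:
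\[
TX_\kappa\psi_w=(\Theta SX_\kappa\psi)_{(we^{-\kappa t})^+}=(X_\kappa\Theta S\psi)_{w^+e^{-\kappa t}}=X_\kappa T\psi_w .
\]

For narrow normalized Gaussians, $\psi_w(p)$ is close to $\psi(p)$. So the $\psi_w$ contain a local frame near every point, and $T$ maps this frame to smooth sections. Hence $T(p)$ can be chosen smooth. The commutator $[X_\kappa,T]$ is then a differential operator of order zero which vanishes on frames, so it vanishes. The group is connected and acts transitively on the shell. Therefore $T$ is bounded, has a bounded inverse, and commutes with $U$. The same is true of $Z=T^*T$ and of $\Theta J=TZ^{-1/2}$. The latter fact is the second assertion.

Now $\Delta^{1/2}=Z^{1/2}e^{-\pi K}$ and $S^*=J^{-1}\Delta^{-1/2}$. The rotation $r(\pi)$ reverses the sign of $K$. So the last relation in \eqref{locality} gives
\[
\|Z^{1/2}e^{-\pi K}\psi\|=\|Z^{-1/2}e^{-\pi K}\psi\|
\]
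for all $\psi$ in the domain of $e^{-\pi K}$. Hence $Z=Z^{-1}$, that is, $Z=1$. This is the first assertion. The same relation now reads $J=\omega\chi\,U(r(-2\pi))J^{-1}$. With $J^2=\chi$ and $\omega_{\bar\rho}=\omega_\rho$, it gives the third.
\end{proof}

Together with Theorem~\ref{finite}, this proves the following.

\begin{Cor}\label{single}
Let $\rho$ be a sector which is not transparent, for example one with $\omega_\rho\neq\pm1$. On every mass shell of $\rho$, modular covariance holds and $J$ represents the reflection $j$. The shell carries finitely many particle types, and their spins satisfy $e^{2\pi is}=\omega_\rho$.
\end{Cor}

\section{Modular Covariance on the Space of Scattering States and the CPT Theorem}\label{scattering}

We use two implications established by Mund.
\begin{itemize}
\item[(M1)] Under Assumptions~\ref{A1} and~\ref{A2}, if \eqref{BW} holds on $\HH^{(1)}$, then it holds on $\HH$ \cite[Sect.~4]{M10}.
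\item[(M2)] If \eqref{BW} holds on $\HH$, then $J$ is a CPT operator \cite[Sect.~5]{M10}. That is, with the reference cone of the field bundle chosen invariant under $j$,
\begin{equation}\label{CPT}
JU(g)J^{-1}=U(jgj),\qquad J\F(\tilde I)J^{-1}=\F(j\cdot\tilde I)
\end{equation}
for all $g$ and all paths $\tilde I$, and $J(\cdot)J^{-1}$ conjugates the charges of the fields.
\end{itemize}
The first is proved there by induction on the particle number, from \eqref{Borchers}, the invariance of $\F(\tilde W_1)$ under $\Delta^{it}$, and Haag-Ruelle theory for isolated shells. The hypotheses on degeneracy and spin serve in \cite{M10} only to obtain \eqref{BW} on $\HH^{(1)}$, and they enter neither implication.

\begin{Thm}[Bisognano-Wichmann and CPT Theorem]\label{main}
Let Assumptions~\ref{A1} and~\ref{A2} hold. Then modular covariance \eqref{BW} holds on $\HH$ if and only if it holds on every infinitely degenerate mass shell of a transparent sector.

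In particular, suppose that the mass shells of the transparent sectors, if there are any, are finitely degenerate. Then the field algebra satisfies \eqref{BW}, the observables have the Bisognano-Wichmann property, and $J$ is a CPT operator in the sense of \eqref{CPT}.
\end{Thm}

\begin{proof}
By Theorem~\ref{finite}, every infinitely degenerate shell belongs to a transparent sector. On all other shells \eqref{BW} holds by Proposition~\ref{oneparticle}. So the stated condition is equivalent to \eqref{BW} on $\HH^{(1)}$. Now apply (M1) and (M2).
\end{proof}

\paragraph{The Remaining Hypotheses.}
Known examples \cite{St}, \cite[Sect.~5]{Mo} show that neither remaining hypothesis can be dropped. Let $V$ be a non-trivial orthogonal representation of the Lorentz group on a real Hilbert space, which is necessarily infinite-dimensional. Take the free scalar field of mass $m$ with this multiplicity space, and let $U_m$ be the scalar representation of mass $m$. The second quantization of $U_m\otimes V$ acts covariantly on the net, whereas the modular group of the wedge consists of the second quantized boosts of $U_m\otimes1$. Thus \eqref{BW} fails, although Assumptions~\ref{A1} and~\ref{A2} hold with $\Sigma=\{\iota\}$. So the exception for transparent sectors in Theorem~\ref{main} is real, and Theorem~\ref{finite} is false for them.

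If $U_m$ is replaced by its direct integral over an interval of positive masses, \eqref{BW} still fails, and there are no mass shells at all. So Assumption~\ref{A2} cannot simply be omitted.

Our proof of Theorem~\ref{finite} gives no explicit bound on the degeneracy. It remains open whether there is one in terms of the mass, the mass gaps and the monodromy alone.

\begin{thebibliography}{99}
\bibitem{BW} J.J.~Bisognano and E.H.~Wichmann, \emph{On the duality condition for quantum fields}, J.~Math.\ Phys.\ \textbf{17} (1976), 303.
\bibitem{Bo} H.J.~Borchers, \emph{The CPT-theorem in two-dimensional theories of local observables}, Commun.\ Math.\ Phys.\ \textbf{143} (1992), 315--332.
\bibitem{BR} O.~Bratteli and D.W.~Robinson, \emph{Operator algebras and quantum statistical mechanics 1}, second ed., Springer, 1987.
\bibitem{BM} J.~Bros and J.~Mund, \emph{Braid group statistics implies scattering in three-dimensional local quantum physics}, Commun.\ Math.\ Phys.\ \textbf{315} (2012), 465--488.
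\bibitem{BE} D.~Buchholz and H.~Epstein, \emph{Spin and statistics of quantum topological charges}, Fizika \textbf{17} (1985), 329--343.
\bibitem{BF} D.~Buchholz and K.~Fredenhagen, \emph{Locality and the structure of particle states}, Commun.\ Math.\ Phys.\ \textbf{84} (1982), 1--54.
\bibitem{DM} W.~Dybalski and V.~Morinelli, \emph{The Bisognano-Wichmann property for asymptotically complete massless QFT}, Commun.\ Math.\ Phys.\ \textbf{380} (2020), arXiv:1909.12809.
\bibitem{F} K.~Fredenhagen, \emph{On the existence of antiparticles}, Commun.\ Math.\ Phys.\ \textbf{79} (1981), 141--151.
\bibitem{FRS} K.~Fredenhagen, K.-H.~Rehren and B.~Schroer, \emph{Superselection sectors with braid group statistics and exchange algebras II}, Rev.\ Math.\ Phys.\ \textbf{SI1} (1992), 113--157.
\bibitem{GL} D.~Guido and R.~Longo, \emph{An algebraic spin and statistics theorem}, Commun.\ Math.\ Phys.\ \textbf{172} (1995), 517.
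\bibitem{Ku} B.~Kuckert, \emph{A new approach to spin \& statistics}, Lett.\ Math.\ Phys.\ \textbf{35} (1995), 319--331.
\bibitem{Mo} V.~Morinelli, \emph{The Bisognano-Wichmann property on nets of standard subspaces, some sufficient conditions}, Ann.\ Henri Poincar\'e \textbf{19} (2018), arXiv:1703.06831.
\bibitem{MNO} V.~Morinelli, K.-H.~Neeb and G.~\'Olafsson, \emph{Orthogonal pairs of Euler elements II: Geometric Bisognano-Wichmann and spin-statistics theorems}, arXiv:2603.26390.
\bibitem{M01} J.~Mund, \emph{The Bisognano-Wichmann theorem for massive theories}, Ann.\ Henri Poincar\'e \textbf{2} (2001), 907--926.
\bibitem{M09a} J.~Mund, \emph{The spin-statistics theorem for anyons and plektons in d=2+1}, Commun.\ Math.\ Phys.\ \textbf{286} (2009), 1159--1180.
\bibitem{M09b} J.~Mund, \emph{Borchers' commutation relations for sectors with braid group statistics in low dimensions}, Ann.\ Henri Poincar\'e \textbf{10} (2009).
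\bibitem{M10} J.~Mund, \emph{The CPT and Bisognano-Wichmann theorems for anyons and plektons in d=2+1}, Commun.\ Math.\ Phys.\ \textbf{294} (2010), 505--538, arXiv:0902.4434. Section numbers refer to the arXiv version.
\bibitem{St} R.F.~Streater, \emph{Local fields with the wrong connection between spin and statistics}, Commun.\ Math.\ Phys.\ \textbf{5} (1967), 88--96.
\end{thebibliography}
\end{document}
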